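\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}
\newtheorem*{ex}{Example}

\begin{document}
\title{Classifying the universal Lie algebras on $n$ extremal generators}
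\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Lie algebra generated by $n$ extremal elements is a quotient of a universal one, which depends on a parameter recording the extremal form. We prove that these parameters form an affine variety, also when commutation relations are prescribed. This answers a question of Draisma and in 't panhuis. We then show that, without commutation relations and over an algebraically closed field of characteristic $0$ or greater than $5$, there are only finitely many universal algebras for each $n$. In characteristic $0$ we classify them, give presentations, and determine how they degenerate into one another. On each irreducible component of the parameter variety the generic algebra is a direct sum of copies of $E_8$ and at most one further algebra, which we describe explicitly. The classification was previously known for $n\leq 3$.
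\end{abstract}
\maketitle

\section{Introduction and main results}

Let $K$ be a field of characteristic different from $2$. A non-zero element $x$ of a Lie algebra $\mL$ over $K$ is \emph{extremal} if $[x,[x,\mL]]\subseteq Kx$. We call $x$ a \emph{sandwich} if $[x,[x,\mL]]=0$. Long root elements are the basic examples of extremal elements. Zel'manov and Kostrikin \cite{ZK} proved that finitely many sandwiches generate a nilpotent Lie algebra. Cohen, Steinbach, Ushirobira and Wales \cite{CSUW} deduced that finitely many extremal elements generate a finite-dimensional one, and began the study of the Lie algebras that arise from a given number $n$ of them. They listed the universal such algebras for $n\leq 3$. In this paper we do so for every $n$.

We use the setting of Draisma and in 't panhuis \cite{DP}. Let $\Gamma$ be a finite simple graph with vertex set $\Pi$, and let $\mF$ be the Lie algebra generated by $\Pi$ subject to the relations that non-adjacent vertices commute. For a tuple $f=(f_x)_{x\in\Pi}$ of linear functions on $\mF$, let $\mI(f)$ be the ideal generated by
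\[ [x,[x,u]]-f_x(u)x \qquad (x\in\Pi,\ u\in\mF), \]
and put $\mL(f):=\mF/\mI(f)$. Define
\[ X':=\{f\in(\mF^*)^\Pi \mid \text{every } x\in\Pi \text{ is non-zero in } \mL(f)\}. \]
Every Lie algebra with extremal generators that commute as $\Gamma$ prescribes is a quotient of $\mL(f)$ for some $f\in X'$. We call these $\mL(f)$ the \emph{universal} algebras.

Earlier work concentrates on the subset $X\subseteq X'$ where $\mL(f)$ has the maximal dimension $\dim\mL(0)$. In \cite{DP} it is shown that $X$ is a variety, and the generic $\mL(f)$ is studied for simply laced Dynkin diagrams of finite and affine type, where $X=X'$. Further series of graphs that present classical Lie algebras are given in \cite{PPR}. Roozemond \cite{Roo} computed $X$ for all connected graphs on at most five vertices. For the complete graph on five vertices he found $X=\{0\}$, although five extremal elements can generate $E_8$. So the general problem has to be studied on $X'$. Whether $X'$ is a variety was left open in \cite[Section 5.1]{DP}, and we settle this first.

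\begin{thm}\label{thm:Variety}
Let $\Gamma$ be any finite graph and let $V$ be a homogeneous complement of $\mI(0)$ in $\mF$. The map $f\mapsto (f_x|_V)_{x\in\Pi}$ is a bijection from $X'$ to the set of $K$-points of a closed subvariety of $(V^*)^\Pi$. All functions $f\mapsto f_x(u)$ are regular on $X'$, so this structure does not depend on $V$. The function $f\mapsto\dim\mL(f)$ is upper semicontinuous on $X'$.
\end{thm}

For the remaining results $K$ is algebraically closed and $\Gamma$ is the complete graph on $n\geq2$ vertices, so that $\mF$ is free. For $f\in X'$, the quotient of $\mL(f)$ by the radical of its extremal form is a direct sum $\fg_1\oplus\dots\oplus\fg_k$ of simple ideals. Each generator maps either to zero or into one of the $\fg_i$ (Lemma \ref{lm:Quotient}). This gives a partition
\[ \Pi=\Pi_0\sqcup\Pi_1\sqcup\dots\sqcup\Pi_k, \]
where $\Pi_0$, which may be empty, consists of the generators that are sandwiches. The \emph{type} of $f$ is this partition together with the isomorphism class of $\fg_i$ for each block $\Pi_i$, $i\geq 1$. We write $n_i:=|\Pi_i|$.

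\begin{thm}\label{thm:Type}
Suppose that the characteristic of $K$ is not $2$ or $3$. Then the isomorphism class of $\mL(f)$ depends only on the type of $f\in X'$. In characteristic $0$ or greater than $5$, there are therefore only finitely many universal algebras on $n$ generators.
\end{thm}

Let $t(\fg)$ be the least number of extremal elements that generate the simple Lie algebra $\fg$. In characteristic $0$ its values are as follows \cite[Section 8]{CSUW}.
\[
\begin{array}{c|cccccc}
\fg & A_r\ (r\geq1) & B_r\ (r\geq3) & C_r\ (r\geq2) & D_r\ (r\geq4) & G_2 & F_4,E_6,E_7,E_8\\ \hline
t(\fg) & r+1 & r+1 & 2r & r & 4 & 5
\end{array}
\]

\begin{thm}\label{thm:Classification}
Suppose that $K$ has characteristic $0$. The types that occur are those with $n_i\geq t(\fg_i)$ for all $i\geq 1$. If $f$ has type $\tau$, then $\mL(f)$ is isomorphic to the Lie algebra $\mN(\tau)$ presented in Subsection \ref{ssec:Presentation}. Two types give isomorphic Lie algebras if and only if they have the same $n_0$, the same number of summands $E_8$, and the same multiset of pairs $(n_i,\fg_i)$ with $\fg_i\not\cong E_8$.
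\end{thm}

\begin{ex}
For $n=3$ there is the nilpotent algebra, and there are the algebras with a single pair $(2,A_1)$, $(3,A_1)$ or $(3,A_2)$. These are the four algebras of \cite[Section 5]{CSUW}. For $n=4,5,6$ the numbers of universal algebras are $12$, $28$ and $57$.
\end{ex}

Our last main result describes the variety $X'$ and its generic algebras. Put $\fd_2:=\fsl_2$, $\fd_3:=\fsl_3$, and $\fd_j:=\fso_{2j}$ for $j\geq4$. Put $\fm_j:=\fd_j$ for $j=2,3,4$. For $j\geq9$, let $M$ be the direct sum of
\[ w:=(j-4)2^{j-3} \]
copies of each of the two half-spin modules of $\fso_{2j}$. Let $M_2$ be the sum of all trivial and all natural submodules of $\Lambda^2M$, and put
\[ \fm_j:=\fso_{2j}\ltimes(M\oplus M_2). \]
Here the bracket on $M$ is the equivariant projection $\Lambda^2M\to M_2$, and $M_2$ commutes with $M\oplus M_2$.

\begin{thm}\label{thm:Components}
Suppose that $K$ has characteristic $0$. The irreducible components of $X'$ correspond bijectively to the partitions of $\Pi$ into
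\begin{enumerate}
\item any number $e\geq0$ of blocks labelled $E_8$, each of size at least $5$, and
\item at most one block labelled $\fd_j$, whose size $j$ is $2$, $3$, $4$ or at least $9$.
\end{enumerate}
On an open dense subset of such a component, $\mL(f)$ is isomorphic to $E_8^{\oplus e}\oplus\fm_j$, where the last summand is omitted if there is no block of the second kind. A block of the first kind and of size $b$ contributes $58b-248$ to the dimension of the component. A block of the second kind contributes $1$ if $j=2$, $4$ if $j=3$, and $2j^2-5j$ otherwise.
\end{thm}

\begin{ex}
The variety $X'$ is irreducible precisely for $n\leq6$. Its generic algebras for $n=2,\dots,6$ are $A_1,A_2,D_4,E_8,E_8$. For $n=7$ there is one component with generic algebra $E_8$, and there are $21$ with generic algebra $E_8\oplus A_1$. For $n=9$ a component appears whose generic algebra $\fm_9$ has dimension $2\,103\,833$.
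\end{ex}

Theorems \ref{thm:Variety} and \ref{thm:Type} are proved in Sections \ref{sec:Variety} and \ref{sec:Type}. Section \ref{sec:Algebra} contains the proof of Theorem \ref{thm:Classification} and a criterion for a perfect Lie algebra to be generated by extremal elements. In Section \ref{sec:Components} we determine which types degenerate to which, and deduce Theorem \ref{thm:Components}. Section \ref{sec:Notes} records what remains open.

\section{The variety structure of the parameter space}\label{sec:Variety}

In this section $\Gamma$ is arbitrary and $K$ is any field of characteristic different from $2$. We abbreviate $[x_d,[\dots,[x_2,x_1]\dots]]$ to $x_d\cdots x_1$, and write $\mF_d$ for the span of these monomials of degree $d$ in the elements of $\Pi$. By \cite{ZK}, $\mL(0)$ is nilpotent, so $V$ is finite-dimensional.

We use the following facts from \cite[Section 2]{CSUW}. A Lie algebra generated by extremal elements is spanned by extremal elements. It carries a unique symmetric invariant bilinear form $\kappa$, its \emph{extremal form}, such that $[x,[x,u]]=\kappa(x,u)x$ for all extremal $x$ and all $u$. For extremal $x$ and $a\in K$, the map $\exp(a\ad x)=1+a\ad x+\frac12a^2(\ad x)^2$ is an automorphism.

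\begin{lm}\label{lm:Criterion}
A tuple $f\in(\mF^*)^\Pi$ lies in $X'$ if and only if
\begin{enumerate}
\item there is a symmetric invariant bilinear form $\kappa_f$ on $\mF$ such that $\kappa_f(x,\cdot)=f_x$ for all $x\in\Pi$, and
\item every $f_x$ vanishes on $\mI(f)$.
\end{enumerate}
In that case $\kappa_f$ is the pull-back of the extremal form of $\mL(f)$.
\end{lm}

\begin{proof}
If $f\in X'$, then the pull-back of the extremal form gives (1) and (2). The rule $\kappa([x,u],v)=-\kappa(u,[x,v])$ shows that a form as in (1) is unique. Together with (2), it also shows that $\mI(f)\subseteq\Rad\kappa_f$.

Now assume (1) and (2), and let $x\in\Pi$. If $f_x\neq0$, then $x\notin\Rad\kappa_f$, so $x\notin\mI(f)$. If $f_x=0$, consider the homomorphism from $\mF$ to the abelian Lie algebra $K$ that sends $x$ to $1$ and all other generators to $0$. It kills the generators of $\mI(f)$, so again $x\notin\mI(f)$.
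\end{proof}

The next lemma is the reduction procedure of \cite[Section 2]{DP}, carried out on $X'$ rather than on $X$.

\begin{lm}\label{lm:Reduction}
There are polynomial maps $P_u:(V^*)^\Pi\to V$, depending linearly on $u\in\mF$, such that $P_u$ is the constant $u$ for $u\in V$, and such that for all $f\in X'$, $x\in\Pi$ and $u\in\mF$,
\[ u-P_u(f|_V)\in\mI(f) \quad\text{and}\quad f_x(u)=f_x(P_u(f|_V)). \]
\end{lm}

\begin{proof}
The second relation follows from the first by Lemma \ref{lm:Criterion}(2). We define $P_u$ by induction on the degree. The space $\mI(0)\cap\mF_d$ has a basis of elements $u=x_k\cdots x_1x_1u'$, where $k\geq1$ and $u'$ is a monomial. Such an element is congruent to $f_{x_1}(u')\,x_k\cdots x_1$ modulo $\mI(f)$. Hence we may set
\[ P_u(h):=h_{x_1}(P_{u'}(h))\,P_{x_k\cdots x_1}(h) \]
on this basis, and extend linearly to $\mF_d=(V\cap\mF_d)\oplus(\mI(0)\cap\mF_d)$.
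\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Variety}]
For $h\in(V^*)^\Pi$ define $\hat h\in(\mF^*)^\Pi$ by $\hat h_x(u):=h_x(P_u(h))$. Then $\hat h|_V=h$, and by Lemma \ref{lm:Reduction} every $f\in X'$ equals $\hat h$ for $h=f|_V$. So the restriction map is injective, each $f_x(u)$ is a polynomial in $f|_V$, and the image is $\{h\mid\hat h\in X'\}$. It remains to see that the conditions of Lemma \ref{lm:Criterion} are polynomial equations in the values of $f$.

A bilinear form on $\mF$ is a sequence of linear functions on the finite-dimensional spaces $\bigoplus_{a+b=d+1}\mF_a\otimes\mF_b$. The requirements in (1) concern each $d$ separately. So (1) says that for each $d$ the restriction of $f$ to $\mF_d$ lies in a fixed linear subspace. The ideal $\mI(f)$ is spanned by the elements
\begin{equation}\label{eq:Span}
x_k\cdots x_1x_1u-f_{x_1}(u)\,x_k\cdots x_1,
\end{equation}
so (2) is a system of equations of degree at most two.

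Finally, for $f\in X'$ we have $\mL(f)\cong V/(V\cap\mI(f))$, and $V\cap\mI(f)$ is spanned by the images of the elements \eqref{eq:Span} under $u\mapsto P_u(f|_V)$. These vectors depend polynomially on $f$, so the dimension of their span is lower semicontinuous.
\end{proof}

\section{The type of a parameter}\label{sec:Type}

From now on $\Gamma$ is complete and $K$ is algebraically closed. We first check that types are well defined; compare the discussion of the radical in \cite{CSUW}.

\begin{lm}\label{lm:Quotient}
For $f\in X'$, the Lie algebra $\fs:=\mF/\Rad\kappa_f$ is a direct sum of non-abelian simple ideals. The image $\bar x$ of $x\in\Pi$ is zero if $f_x=0$, and otherwise it is an extremal element of one of these ideals.
\end{lm}

\begin{proof}
The form $\kappa=\kappa_f$ is non-degenerate on $\fs$. Let $J$ be an abelian ideal and let $a\in J$. If $\kappa(\bar x,a)\neq0$ for some $x\in\Pi$, then $\kappa(\bar x,a)\bar x=[\bar x,[\bar x,a]]$ lies in $J$. So $\bar x\in J$, and this bracket vanishes, a contradiction. Thus the ideal $J^\perp$ contains all generators, and $J=0$.

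For any ideal $J$, invariance shows that $J\cap J^\perp$ is abelian, so $\fs=J\oplus J^\perp$. This gives the decomposition. If $\bar x\neq0$, then $\kappa(\bar x,u)\neq0$ for an element $u$ of some simple ideal. That ideal contains $[\bar x,[\bar x,u]]$, and hence $\bar x$.
\end{proof}

Let $\mathfrak a$ be a Lie algebra generated by extremal elements, with extremal form $\kappa$. Let $y=(y_x)_{x\in\Pi}$ be a tuple in $\mathfrak a$ whose entries are zero or extremal. Write $\ev_y:\mF\to\mathfrak a$ for the homomorphism $x\mapsto y_x$, and put
\[ f^y_x(u):=\kappa(y_x,\ev_y(u)). \]
Then $\ev_y$ kills $\mI(f^y)$. By Lemma \ref{lm:Criterion}, $f^y\in X'$ and $\kappa_{f^y}$ is the pull-back of $\kappa$.

For a type $\tau$ put $\fs_\tau:=\fg_1\oplus\dots\oplus\fg_k$. Let $\mO_i$ be the set of extremal elements of $\fg_i$, and let
\[ T_\tau:=\{0\}^{\Pi_0}\times\mO_1^{\Pi_1}\times\dots\times\mO_k^{\Pi_k}\subseteq\fs_\tau^\Pi. \]
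The set $X_\tau$ of parameters of type $\tau$ consists of the $f^y$ for which $y\in T_\tau$ generates $\fs_\tau$.

\begin{lm}\label{lm:Orbit}
Suppose that the characteristic is not $2$ or $3$. Let $\fg$ be a finite-dimensional simple Lie algebra with non-degenerate extremal form, generated by a finite set $S$ of extremal elements. Then the group $G_S$ generated by the maps $\exp(a\ad s)$, for $a\in K$ and $s\in S$, is transitive on the set $\mO$ of all extremal elements of $\fg$.
\end{lm}

\begin{proof}
The group $G_S$ is closed and connected. Its Lie algebra contains $\ad S$, and hence $\ad\fg$. The set $\mO\cup\{0\}$ is defined by the equations $[z,[z,u]]=\kappa(z,u)z$ for $u\in\fg$.

Fix $z\in\mO$, choose $y\in\mO$ with $\kappa(z,y)=-2$, and put $h:=[z,y]$. Then $[h,z]=2z$ and $[h,y]=-2y$. Differentiating the equation for $u=y$, we see that every tangent vector $v$ to $\mO$ at $z$ satisfies
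\begin{equation}\label{eq:Tangent}
(2-\ad h)v=\kappa(v,y)z-[z,[v,y]]\in[z,\fg].
\end{equation}
We determine the eigenvalues of $\ad h$ as in \cite[Section 2]{CIR}. The operators $Z,Y$ induced by $z,y$ on $\fg/\langle z,h,y\rangle$ have square zero. The relations for $h$ then give $ZYZ=Z$ and $YZY=Y$, so $ZY$ and $YZ$ are orthogonal idempotents. Since $z,h\in[z,\fg]$, the eigenvalues of $\ad h$ on $\fg/[z,\fg]$ lie in $\{-2,-1,0,1\}$. None of these equals $2$, so \eqref{eq:Tangent} gives $v\in[z,\fg]$. But $[z,\fg]$ is tangent to the orbit $G_Sz$. Hence $\mO$ is smooth and all $G_S$-orbits in it are open.

It now suffices to prove that $\mO$ is connected. Let $z,z'\in\mO$. The span of $G_Sz$ is a non-zero ideal, so some $y\in G_Sz$ has $\kappa(y,z')\neq0$. Consider the elements
\[ a^2z'+ab[y,z']+\tfrac12b^2\kappa(y,z')y,\qquad (a,b)\in K^2\setminus\{0\}. \]
They are non-zero multiples of $\exp(\frac ba\ad y)z'$ or of $y$. So they form a connected subset of $\mO$, and it contains $z'$ and $y$.
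\end{proof}

In particular $T_\tau$ is irreducible. The idea of the next proof is to conjugate the generators of $\mL(f)$ independently of one another.

\begin{proof}[Proof of Theorem \ref{thm:Type}]
Let $f$ have type $\tau$, put $\mL:=\mL(f)$, and identify $\mL/\Rad\kappa_f$ with $\fs_\tau$. Let $G$ be the connected algebraic group of automorphisms of $\mL$ generated by the $\exp(a\ad x)$ with $x\in\Pi$. For $g\in G^\Pi$, let $\psi(g)\in T_\tau$ be the image of the tuple $(g_xx)_{x\in\Pi}$. By Lemma \ref{lm:Orbit}, the morphism $\psi:G^\Pi\to T_\tau$ is surjective. The extremal form of $\mL$ is pulled back from $\fs_\tau$, so $x\mapsto g_xx$ defines a homomorphism
\[ \mL(f^{\psi(g)})\to\mL. \]

The set of $g$ for which this homomorphism is surjective is open and contains the identity. By Theorem \ref{thm:Variety}, the same is true of the set of $g$ with $\dim\mL(f^{\psi(g)})\leq\dim\mL$. On the intersection of the two sets, the homomorphism is an isomorphism. The image of this intersection under $\psi$ is dense and constructible. Thus $\mL(f^y)\cong\mL(f)$ for all $y$ in an open dense subset of $T_\tau$.

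If $f'$ also has type $\tau$, then the open subsets belonging to $f$ and to $f'$ meet, and therefore $\mL(f)\cong\mL(f')$.

For the last statement, each $\fg_i$ has dimension at most $\dim\mL(0)$. It has no non-zero sandwiches, because its extremal form is non-degenerate. In characteristic greater than $5$, a finite-dimensional simple Lie algebra without non-zero sandwiches is classical, by the work of Benkart and Premet \cite{Ben,Pre}. So in these characteristics, as in characteristic $0$, there are finitely many types.
\end{proof}

\section{The Lie algebra of a given type}\label{sec:Algebra}

From here on $K$ has characteristic $0$. The extremal elements of a simple Lie algebra are then its long root elements, that is, the conjugates of a long root vector \cite[Section 3]{CSUW}. By a long root element of a semisimple Lie algebra we mean one of a simple ideal.

\subsection{Quadratic modules}
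Following \cite[Section 7]{CSUW}, we call a module \emph{quadratic} if all long root elements act on it with square zero. For a simple Lie algebra with highest root $\theta$, the irreducible module of highest weight $\lambda$ is quadratic if and only if $\langle\lambda,\theta^\vee\rangle\leq1$. Every simple Lie algebra except $E_8$ has a non-trivial quadratic module, and $E_8$ has none. For $\fso_{2j}$ with $j\geq 4$, the non-trivial irreducible ones are the natural module and the two half-spin modules.

Fix a type $\tau$ and write $\fs:=\fs_\tau$. Its irreducible quadratic modules are the tensor products of those of the $\fg_i$, so there are finitely many. For such a module $U$, let $\rk_iU$ be the rank on $U$ of a long root element of $\fg_i$. Put $m(U):=0$ if $U$ is trivial, and otherwise
\begin{equation}\label{eq:Mult}
m(U):=\sum_{i=1}^k n_i\rk_iU-\dim U.
\end{equation}
If $s=(s_x)\in T_\tau$ generates $\fs$, then $m(U)$ is the dimension of
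\[ H(U):=\Bigl(\bigoplus_{x\in\Pi}s_xU\Bigr)\Big/\{(s_xu)_{x\in\Pi}\mid u\in U\}. \]
In particular $m(U)\geq0$. This count is of the kind used in Scott's inequality \cite{Sco}.

\subsection{The presentation}\label{ssec:Presentation}
Let $M:=\bigoplus_U U^{\oplus m(U)}$, and let $Z$ be the free module on the set $\Pi_0$ over the enveloping algebra of $\fs$. Let $\fn$ be the largest $\fs$-equivariant quotient of the free Lie algebra on $M\oplus Z$ such that
\begin{enumerate}
\item $\fn$ is a quadratic $\fs$-module, and
\item the elements of $\Pi_0$ are sandwiches of $\fs\ltimes\fn$.
\end{enumerate}
We define $\mN(\tau):=\fs\ltimes\fn$.

The relations are homogeneous when $M\oplus Z$ is placed in degree $1$, so $\fn=\bigoplus_{d\geq1}\fn_d$. Those in (2) have degree at least $2$. Hence $\fn_1=M\oplus\bar Z$, where $\bar Z$ is the largest quadratic quotient of $Z$. Since $\fs$ has a basis of long root elements, $\bar Z$ is finite-dimensional by the Poincar\'e--Birkhoff--Witt theorem. By complete reducibility it contains each irreducible quadratic module $U$ exactly $n_0\dim U$ times. So
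\begin{equation}\label{eq:Top}
U \text{ has multiplicity } m(U)+n_0\dim U \text{ in } \fn/[\fn,\fn].
\end{equation}

\begin{lm}\label{lm:Levi}
Let $f$ have type $\tau$ and put $\mL:=\mL(f)$. The radical $\fr$ of the extremal form of $\mL$ is nilpotent and equals the solvable radical. Fix a Levi decomposition $\mL=\fs\ltimes\fr$, and let $s_x$ be the component of $x\in\Pi$ in $\fs$. For each $x\notin\Pi_0$ there is an $r_x\in[\mL,\fr]$ with $x=\exp(\ad r_x)s_x$. The $\fs$-module $\fr$ is quadratic.
\end{lm}

\begin{proof}
Let $R$ be the solvable radical. Lemma \ref{lm:Quotient} gives $R\subseteq\fr$, so $\fr/R$ is a direct summand of the semisimple Lie algebra $\mL/R$. Since $[x,[x,\fr]]=0$ for $x\in\Pi$, the projections of the generators to $\fr/R$ are sandwiches. A semisimple Lie algebra has no non-zero sandwiches, so $\fr=R$.

The generators outside $\Pi_0$ lie in $[\mL,\mL]$, and $\fr\cap[\mL,\mL]=[\mL,\fr]$. So $\fr$ is spanned by $[\mL,\fr]$ and $\Pi_0$, all of whose elements are ad-nilpotent. By the theorems of Lie and Engel, $\fr$ is nilpotent.

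For $x\notin\Pi_0$, choose an extremal element $y$ with $\kappa_f(x,y)\neq0$. Then $x$ and $y$ generate a copy of $\fsl_2$. By the theorem of Malcev and Harish-Chandra \cite[\S6.8]{Bou}, this copy lies in $\exp(\ad r_x)\fs$ for some $r_x\in[\mL,\fr]$. As $\exp(\ad r_x)$ is the identity modulo $\fr$, we get $x=\exp(\ad r_x)s_x$. It follows that $[s_x,[s_x,\fr]]=0$. Every long root element of $\fs$ is conjugate to some $s_x$, so $\fr$ is quadratic.
\end{proof}

\begin{prop}\label{prop:Model}
If $f$ has type $\tau$, then $\mL(f)\cong\mN(\tau)$.
\end{prop}

\begin{proof}
We show that each algebra is a quotient of the other. This suffices because $\mL(f)$ is finite-dimensional. We keep the notation of Lemma \ref{lm:Levi}, so that $f=f^s$.

First let $\fr'$ be the sum of $[\fr,\fr]$ and the $\fs$-module generated by $\Pi_0$. This is an ideal of $\mL(f)$. Suppose that an irreducible module $U$ occurs $m$ times in $\fr/\fr'$. Then $\fs\ltimes U^{\oplus m}$ is a quotient of $\mL(f)$. By Lemma \ref{lm:Levi}, it is generated by elements $s_x+s_xu_x$ with $u_x\in U^{\oplus m}$. The $m$ coordinates of the tuple $(s_xu_x)_x$ define $m$ elements of $H(U)$.

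If these were linearly dependent, then there would be a further quotient $\fs\ltimes U$ generated by the elements $s_x+s_xu$ for a single $u\in U$. But those elements lie in the proper subalgebra $\exp(-\ad u)\fs$. Hence $m\leq m(U)$. So there is a module homomorphism $M\to\fr$ that maps onto $\fr/\fr'$. Its image and the module generated by $\Pi_0$ generate the nilpotent Lie algebra $\fr$. The defining relations of $\mN(\tau)$ hold in $\mL(f)$, and so $\mL(f)$ is a quotient of $\mN(\tau)$.

Conversely, fix $d\geq1$ and let $N=\fs\ltimes\bar\fn$ be the finite-dimensional quotient of $\mN(\tau)$ by the ideal $\bigoplus_{d'>d}\fn_{d'}$. Choose $u_x\in M$, for $x\in\Pi$, such that for every $U$ the $m(U)$ coordinates of $(s_xu_x)_x$ in $U^{\oplus m(U)}$ form a basis of $H(U)$. Put
\[ y_x:=\exp(-\ad u_x)s_x\quad (x\notin\Pi_0),\qquad y_x:=x\in\bar Z\quad (x\in\Pi_0). \]
Since $\bar\fn$ is quadratic, $s_x$ is extremal in $N$ for $x\notin\Pi_0$, and so is $y_x$. The automorphisms used here are the identity modulo $\bar\fn$. So $x\mapsto y_x$ defines a homomorphism $\mL(f)\to N$. Let $N'$ be its image.

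As $N'$ maps onto $\fs$, the image $W$ of $N'\cap\bar\fn$ in $\fn_1=M\oplus\bar Z$ is a submodule. It contains $\bar Z$. Suppose that $W\neq\fn_1$. Then there is a surjective module homomorphism $\phi:\fn_1\to U$, with $U$ irreducible, that kills $W$. The image of $N'$ in $\fs\ltimes U$ is a complement to $U$. By Whitehead's lemma there is a $u\in U$ with $\phi(s_xu_x)=s_xu$ for all $x$. By Schur's lemma, $\phi$ is a non-trivial linear combination of the coordinate projections of $U^{\oplus m(U)}$. This contradicts the choice of the $u_x$.

Hence $W=\fn_1$, and $N'=N$. So $\dim N\leq\dim\mL(f)$ for every $d$. It follows that $N=\mN(\tau)$ for large $d$, and $\mN(\tau)$ is a quotient of $\mL(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Classification}]
The set $T_\tau$ contains a generating tuple exactly when $n_i\geq t(\fg_i)$ for all $i$. This gives the first statement, and the second is Proposition \ref{prop:Model}.

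A summand $E_8$ acts trivially on all quadratic modules. So it is a direct summand of $\mN(\tau)$, and the size of its block does not enter \eqref{eq:Mult}. Thus the data in the theorem determine $\mN(\tau)$.

Conversely, the Lie algebra $\mN(\tau)$ determines its radical $\fn$, the quotient $\fs$, and the $\fs$-module $\fn/[\fn,\fn]$. By \eqref{eq:Top}, $n_0$ is the multiplicity of the trivial module. If $\fg_i\not\cong E_8$, let $U$ be a non-trivial irreducible quadratic $\fg_i$-module, with the other summands acting trivially. Its multiplicity is $n_i\rk_iU+(n_0-1)\dim U$, and this determines $n_i$.
\end{proof}

The presentation also extends the table of the numbers $t(\fg)$ from simple to perfect Lie algebras.

\begin{cor}\label{cor:Perfect}
Let $\mL$ be a finite-dimensional perfect Lie algebra with radical $\fr$ and Levi subalgebra $\fg_1\oplus\dots\oplus\fg_k$. Then $\mL$ is generated by extremal elements if and only if $\fr$ is quadratic. In that case, $\mL$ is generated by extremal elements outside $\fr$, of which $n_i$ map into $\fg_i$, if and only if $n_i\geq t(\fg_i)$ for all $i$ and each irreducible quadratic module $U$ occurs at most $m(U)$ times in $\fr/[\fr,\fr]$.
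\end{cor}

\begin{proof}
If $\mL$ is generated by extremal elements, then it is a quotient of some $\mL(f)$ by an ideal contained in $\Rad\kappa_f$. So the conditions are necessary by Proposition \ref{prop:Model} and \eqref{eq:Top}. Conversely, $\fr$ is nilpotent because $\mL$ is perfect. The conditions therefore make $\mL$ a quotient of $\mN(\tau)$, where $\tau$ has blocks of sizes $n_i$ and $n_0=0$. Finally, perfectness excludes trivial summands of $\fr/[\fr,\fr]$. So if $\fr$ is quadratic, the conditions hold for large $n_i$.
\end{proof}

\section{Components and generic Lie algebras}\label{sec:Components}

\subsection{Degenerations}
Call an embedding of semisimple Lie algebras \emph{long} if it sends long root elements to long root elements. In Dynkin's terminology \cite{Dyn}, each simple ideal then has index one. For types $\sigma$ and $\tau$, write $\sigma\leq\tau$ if
\begin{enumerate}
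\item every block $\Pi^\sigma_i$ with $i\geq1$ is contained in a block $\Pi^\tau_l$ with $l\geq1$, and
\item for every $l\geq1$, the direct sum of the $\fg^\sigma_i$ with $\Pi_i^\sigma\subseteq\Pi_l^\tau$ has a long embedding into $\fg^\tau_l$.
\end{enumerate}

\begin{prop}\label{prop:Closure}
The closure of $X_\tau$ in $X'$ is irreducible of dimension
\[ \sum_{i=1}^k(n_i\dim\mO_i-\dim\fg_i), \]
and it is the union of the $X_\sigma$ with $\sigma\leq\tau$.
\end{prop}

\begin{proof}
Generating tuples form an open dense subset of $T_\tau$. For such a tuple $y$, the kernel of $\ev_y$ is $\Rad\kappa_{f^y}$. So two generating tuples have the same parameter if and only if they differ by an element of $\prod_i\operatorname{Aut}(\fg_i)$. This group acts freely on generating tuples, which gives the first statement.

The closure $\overline T_\tau$ is the cone obtained from $T_\tau$ by allowing zero entries. We claim that the image of
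\[ \phi:\overline T_\tau\to X',\qquad y\mapsto f^y, \]
is closed. Let $G$ be the adjoint group of $\fs_\tau$. We may take homogeneous $G$-invariants of positive degree as the coordinates of $\phi$. If $\phi(y)=0$, then the $y_x$ generate a quotient of the nilpotent Lie algebra $\mL(0)$, so they lie in a Borel subalgebra. Being nilpotent elements, they lie in its nilradical, and hence $0$ is in the closure of the orbit $Gy$. By Hilbert's theorem on the null cone (see \cite{DK}), the ring $K[\overline T_\tau]^G$ is then a finite module over the algebra generated by the coordinates of $\phi$. So $\phi$ is the surjective quotient map followed by a finite morphism. This proves the claim, and it follows that $\overline{X}_\tau=\phi(\overline T_\tau)$.

If $\sigma\leq\tau$, then the given embeddings map $T_\sigma$ into $\overline T_\tau$ without changing parameters. So $X_\sigma\subseteq\overline X_\tau$.

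Conversely, suppose that $y\in\overline T_\tau$ and that $f=f^y$ has type $\sigma$. Apply Lemma \ref{lm:Levi} to $\mL=\mL(f)$. The kernel of the homomorphism $\pi:\mL\to\fs_\tau$ induced by $\ev_y$ lies in $\fr$, so $\pi$ embeds the Levi subalgebra $\fs_\sigma$. Let $x\in\Pi_i^\sigma$ with $i\geq1$. Then $y_x\neq0$, so $x\in\Pi_l^\tau$ for some $l\geq1$. The ideal $[\mL,\fr]$ acts nilpotently on every finite-dimensional $\mL$-module \cite[\S5.3]{Bou}. Hence
\[ \pi(s_x)=\exp(-\ad\pi(r_x))\,y_x \]
is a long root element of $\fg_l^\tau$. Since $\fg_i^\sigma$ is simple, $\pi$ maps all of it into $\fg_l^\tau$, so $l$ depends only on $i$. All long root elements of $\fg_i^\sigma$ are conjugate to $s_x$, so this embedding is long. Thus $\sigma\leq\tau$.
\end{proof}

\subsection{The maximal types}
Regard the partitions in Theorem \ref{thm:Components} as types with $\Pi_0=\emptyset$, and call these types \emph{generic}.

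\begin{lm}\label{lm:Maximal}
Every type is less than or equal to a generic type, and distinct generic types are incomparable.
\end{lm}

\begin{proof}
We use the standard long embeddings
\begin{gather*}
\fsp_{2r}\subseteq\fsl_{2r},\qquad \fsl_r\subseteq\fso_{2r},\qquad \fso_{2r+1}\subseteq\fso_{2r+2},\qquad G_2\subseteq\fso_7,\\
F_4\subseteq E_6\subseteq E_7\subseteq E_8,\qquad \fso_{16}\subseteq E_8.
\end{gather*}
Let $\sigma$ be a type. Its blocks labelled $F_4$, $E_6$, $E_7$ or $E_8$ have size at least $5$, and we relabel them $E_8$. Let $C$ be the union of $\Pi_0$ and all remaining blocks, and put $j:=|C|$.

The table of $t(\fg)$ shows that each remaining $\fg_i$ has a faithful orthogonal representation of dimension $2n_i$ in which its long root elements have rank $2$ and square zero. So for $j\geq4$ their direct sum has a long embedding into $\fso_{2j}$. For $j=2,3$ there is at most one remaining summand, and it has a long embedding into $\fsl_j$.

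If $j\in\{2,3,4\}$ or $j\geq9$, we label $C$ by $\fd_j$. If $5\leq j\leq8$, we label it $E_8$, using $\fso_{2j}\subseteq\fso_{16}$. If $j=1$, then $C=\Pi_0$. As $n\geq2$ there is a block labelled $E_8$, and we merge $C$ into it. In all cases, including $j=0$, we obtain a generic type $\tau\geq\sigma$.

Now let $\sigma\leq\tau$ both be generic. The blocks of $\tau$ are unions of blocks of $\sigma$. There is no long embedding of $E_8$ into $\fd_j$, because the natural module of $\fd_j$ is quadratic. So each $E_8$-block of $\sigma$ lies in an $E_8$-block of $\tau$. For dimension reasons the latter contains no other block of $\sigma$, and the two blocks coincide.

A $\fd_j$-block of $\sigma$ is therefore also a block of $\tau$. If its label in $\tau$ were $E_8$, we would have $j\geq5$, and so $j\geq9$. But then $\fd_j$ has rank greater than $8$ and does not embed in $E_8$. Hence $\sigma=\tau$.
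\end{proof}

\subsection{The generic algebras}

\begin{lm}\label{lm:Spin}
Let $j\in\{2,3,4\}$ or $j\geq9$, and let $\tau$ be the type with $\Pi_0=\emptyset$ and a single block, of size $j$ and labelled $\fd_j$. Then $\mN(\tau)\cong\fm_j$.
\end{lm}

\begin{proof}
For $j=2,3,4$, the non-trivial irreducible quadratic modules have dimension $2,3,8$, and long root elements act on them with rank $1,1,2$, respectively. So all $m(U)$ vanish, and $\fn=0$.

Let $j\geq9$. Long root elements have rank $2$ on the natural module and rank $2^{j-3}$ on the half-spin modules, which have dimension $2^{j-1}$. The multiplicities \eqref{eq:Mult} are therefore $0$ and $w$, and $\fn_1$ is the module $M$ of the introduction. Next, $\fn_2$ is the largest quadratic quotient of $\Lambda^2M$. Half-spin modules do not occur in $\Lambda^2M$, so $\fn_2=M_2$. It remains to prove that $[\fn_2,\fn_1]=0$.

In the usual coordinates the weights of $\fn_1$ are $(\pm\frac12,\dots,\pm\frac12)$, and those of $\fn_2$ are $0$ and the $\pm\epsilon_i$. Hence two weight vectors in $\fn_1$ commute whenever their weights agree in at least two coordinates. The module $\fn_2$ is generated by elements $z=[a,b]$, where $a,b\in\fn_1$ have weights $\lambda,\mu$ with $\lambda+\mu\in\{0,\epsilon_1\}$. A non-zero element $z$ of this form is a highest weight vector of a trivial or natural submodule $U$. Let $S$ be an irreducible submodule of $\fn_1$. We show that $[U,S]=0$.

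Choose a weight $\nu$ of $S$ that has $\nu_1=-\frac12$ and agrees with $\lambda$ in exactly two or exactly three of the coordinates $2,\dots,j$. One of the two options has the parity required for $S$. In these coordinates $\mu=-\lambda$, so $\nu$ agrees with $\mu$ in at least $j-4\geq2$ of them. A non-zero $c\in S$ of weight $\nu$ therefore commutes with $a$ and $b$, and hence with $z$.

The bracket $U\otimes S\to\fn_3$ factors through the largest quadratic quotient of $U\otimes S$. If $U$ is trivial, this quotient is $S$. If $U$ is natural, it is the other half-spin module, and the quotient map is Clifford multiplication. In both cases the quotient is irreducible, and $z\otimes c$ has non-zero image in it; in the second case this holds because $\nu_1=-\frac12$. As $[z,c]=0$, the bracket vanishes on $U\otimes S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Components}]
There are finitely many types. By Proposition \ref{prop:Closure} and Lemma \ref{lm:Maximal}, the irreducible components of $X'$ are the $\overline X_\tau$ with $\tau$ generic, and these are distinct. The dimensions follow from Proposition \ref{prop:Closure}, since the long root elements of $E_8$, $\fsl_2$, $\fsl_3$ and $\fso_{2j}$ form varieties of dimension $58$, $2$, $4$ and $4j-6$. The constructible set $X_\tau$ contains an open dense subset of its closure, and on it $\mL(f)\cong\mN(\tau)$. The summands $E_8$ split off from $\mN(\tau)$, and Lemma \ref{lm:Spin} identifies what is left.
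\end{proof}

\begin{re}
The standard decomposition of tensor products of half-spin modules into exterior powers gives, for $j\geq9$,
\[ \dim\fm_j=j(2j-1)+2^jw+(2j+1)w^2-\varepsilon cw. \]
Here $\varepsilon=1$ if $j\equiv0,1\pmod 4$ and $\varepsilon=-1$ otherwise, while $c=1$ for even $j$ and $c=2j$ for odd $j$. Comparing the dimensions of the components, one finds that $\dim X'=58n-248$ for $5\leq n\leq26$, and $\dim X'=2n^2-5n$ for $n\geq27$.
\end{re}

\section{Notes}\label{sec:Notes}

\subsection{Dimensions}
Theorem \ref{thm:Classification} identifies every universal algebra by a presentation, but we have computed its multiplication and dimension only for the generic types. In particular we do not determine the dimension of the sandwich algebra $\mL(0)$, which belongs to the least type $\Pi_0=\Pi$. In characteristic $0$ its values for $n\leq5$ are $1,3,8,28,537$ \cite{CSUW}.

\subsection{Other graphs and fields}
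For an arbitrary graph in characteristic $0$, every universal algebra is a quotient of some $\mN(\tau)$, since omitting the commutation relations gives a parameter for the complete graph. The proof of Theorem \ref{thm:Type} does not carry over, however, because conjugating the generators independently destroys those relations. We leave open the question of \cite[Section 5.2]{DP} whether the smaller variety $X$ is always an affine space. In positive characteristic we have no substitute for the Levi decomposition used in Sections \ref{sec:Algebra} and \ref{sec:Components}. It would be interesting to know for which primes Theorem \ref{thm:Components} remains true.

\end{document}
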